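\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{A Short Proof of the Haglund--Haiman--Loehr Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Haglund, Haiman and Loehr for
the Macdonald polynomial $\tilde H_\mu(x;q,t)$.  The sum over fillings
is one coefficient of a product of factors $1+x_i\theta_u$, where the
$\theta_u$ have square zero and commute up to scalars.  A single
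product formula yields both the symmetry of the sum and its
$q$-triangularity, and a cyclic rotation of the factors yields its
$t$-triangularity.  The proof needs no LLT polynomials, quasisymmetric
functions, super fillings or sign-reversing involutions.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Haglund \cite{Hag04} conjectured that the Macdonald polynomial
$\tilde H_\mu(x;q,t)$ equals a generating function $C_\mu(x;q,t)$ for
fillings of the diagram of $\mu$, and Haglund, Haiman and Loehr
\cite{HHL05} proved it.  Their argument has four stages.  They show
that $C_\mu$ is symmetric by expanding it in LLT polynomials
\cite{LLT97}, whose own symmetry requires a separate proof.  They pass
through quasisymmetric functions to express plethystic substitutions
in $C_\mu$ as signed sums over super fillings.  Then they verify each
of two triangularity axioms with its own involution and its own
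ordering of the super alphabet.

Other derivations have appeared since.  The one in \cite{HHL08} goes
through nonsymmetric Macdonald polynomials and the Knop--Sahi
recurrence.  Cho and Oh \cite{CO26} use the action of the
Carlsson--Mellit algebra on the fixed point classes of parabolic flag
Hilbert schemes \cite{CGM20}.  Jiang, Jing and Liu
\cite[\S 1.5.2]{JJL26} recover the formula from their correspondence
between fillings and pairs of tableaux, combined with the second
involution of \cite{HHL05}.  Each of these papers proves more than the
formula, and uses correspondingly heavier tools.

Our aim is a proof that takes only a few lines of algebra at each
step.  We keep the plan of \cite{HHL05}, which is to check the axioms,
but we carry it out on an ordered product
$\Theta(x)=\prod_u(1+x\theta_u)$ with one factor for each cell.  This
has the following effects.

(i) The quotients $\Theta(x)^{-1}\Theta(y)$ and
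$\Theta(y)\Theta(x)^{-1}$ can be multiplied out in closed form, and a
telescoping sum shows that they agree.  Symmetry of $C_\mu$ follows.

(ii) Subtracting a variable plethystically amounts to multiplying by
$\Theta^{-1}$, so no theory of superization is required.

(iii) The first triangularity axiom is read off from the case $y=qx$
of the closed form in (i).

(iv) The second is obtained by moving factors from the front of a
product to the back, where they cancel.

Several ingredients come from earlier work.  Encoding a symmetric
function by commuting series in noncommuting variables is the method of
Fomin and Stanley \cite{FS94} and Fomin and Greene \cite{FG98}.  Lam
\cite{Lam08} applied it to LLT polynomials; see also \cite{BF17}.  The
device in (ii) is standard for noncommutative symmetric functions, and
Novelli and Thibon \cite{NT21} treat the $(q-1)$-transform of
unicellular LLT polynomials in a noncommutative setting.  Quantum tori
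attached to graphs occur in recent work on chromatic quasisymmetric
functions, for instance \cite{typeC}.  Our description of Haglund's
statistics by weights on pairs of cells is that of Carlsson and Mellit
\cite[\S 3]{CM18}, who also reprove the symmetry theorem and the
non-attacking expansion in that language.  The rotation in (iv) is akin
to the cyclic shift of columns in \cite{HHL08} and
\cite[Lemma~3.6]{KLO22}.  What we believe to be new is the use of one
product formula for (i) and (iii), and the argument in (iv).  We assume
no result from any of these papers.

Our notation for symmetric functions is that of \cite{Mac95}.  Thus
$\Lambda$ is the algebra of symmetric functions over $\QQ(q,t)$, with
bases $m_\lambda$, $h_\lambda$, $p_\lambda$, $s_\lambda$, Hall scalar
product $\langle-,-\rangle$ and involution $\omega$.  Partitions are
compared in dominance order, and $\mu'$ is the conjugate of $\mu$.
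Square brackets denote plethystic substitution, with
$X=x_1+x_2+\cdots$ and $Y=y_1+y_2+\cdots$.  For example, $f[X-Y]$ and
$f[X(1-q)]$ are the images of $f$ under the $\QQ(q,t)$-algebra maps
$p_k\mapsto p_k(x)-p_k(y)$ and $p_k\mapsto(1-q^k)p_k(x)$.

We define $\tilde H_\mu(x;q,t)$ as in \cite{HHL05} and
\cite[Prop.~2.6]{Hai99}.  It is the unique $f\in\Lambda$, homogeneous
of degree $n=|\mu|$, such that
\begin{equation}\label{e:axioms}
\begin{aligned}
\text{{\it (T1)}}\qquad & f[X(1-q)]\in\QQ(q,t)\{s_\lambda:\lambda\geq\mu\},\\
\text{{\it (T2)}}\qquad & f[X(1-t)]\in\QQ(q,t)\{s_\lambda:\lambda\geq\mu'\},\\
\text{{\it (N)}}\qquad & \langle f,s_{(n)}\rangle=1.
\end{aligned}
\end{equation}

In \S\ref{formula} we state the theorem and prove one lemma about the
diagram.  Symmetry is proved in \S\ref{symmetry}, and the axioms are
checked in \S\ref{proof}, which finishes the proof.  As in
\cite{HHL05}, the existence of a solution to \eqref{e:axioms} comes out
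of the argument.  The last two sections are supplements.  In
\S\ref{columns} we show that the same proof allows the columns to be
permuted, and in \S\ref{appendix} we include the known linear algebra
fact that the axioms have at most one solution.

\section{The formula}
\label{formula}

Fix a partition $\mu$ of $n$, and identify it with its set of cells
$\{(i,j)\in\ZZ_+\times\ZZ_+:j\leq\mu_i\}$.  The cell $(i,j)$ lies in
row $i$, counted from the bottom, and column $j$, counted from the
left.  We write $\arm(u)$ for the number of cells to the right of $u$
in its row, and $\leg(u)$ for the number above $u$ in its column.  In
the {\it reading order}, $u<v$ means that $u$ is in a higher row than
$v$, or in the same row and to the left.  Cells $u<v$ {\it attack} each
other if they share a row, or if $u$ is one row higher than $v$ and
strictly to its right.

A {\it filling} is any map $\sigma\colon\mu\to\ZZ_+$.  Let
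$\Inv(\sigma)$ be the set of attacking pairs $u<v$ with
$\sigma(u)>\sigma(v)$.  Let $\Des(\sigma)$ be the set of cells $(i,j)$
with $i>1$ and $\sigma(i,j)>\sigma(i-1,j)$.  Put
\[
\inv(\sigma)=|\Inv(\sigma)|-\sum_{u\in\Des(\sigma)}\arm(u),\qquad
\maj(\sigma)=\sum_{u\in\Des(\sigma)}(\leg(u)+1).
\]

\begin{defn}\label{d:C}
\[
C_\mu(x;q,t)=\sum_{\sigma\colon\mu\to\ZZ_+}
q^{\inv(\sigma)}t^{\maj(\sigma)}\prod_{u\in\mu}x_{\sigma(u)}.
\]
\end{defn}

\begin{thm}[Haglund--Haiman--Loehr]\label{t:main}
For every partition $\mu$, we have $\tilde H_\mu(x;q,t)=C_\mu(x;q,t)$.
\end{thm}

Give each pair of cells $u<v$ the weight
\begin{equation}\label{e:w}
w(u,v)=
\begin{cases}
q&\text{if $u$ and $v$ attack each other},\\
q^{-\arm(u)}t^{\leg(u)+1}&\text{if $u$ is immediately above $v$},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
The definitions of the two statistics then say that
\begin{equation}\label{e:stat}
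q^{\inv(\sigma)}t^{\maj(\sigma)}
=\prod_{u<v,\ \sigma(u)>\sigma(v)}w(u,v).
\end{equation}
The weights have the following property:
\begin{equation}\label{e:between}
\text{if $u<z<v$ and $w(u,v)\neq1$, then $z$ attacks both $u$ and $v$.}
\end{equation}
This is clear when $u$ and $v$ share a row.  Otherwise $u$ is one row
higher than $v$ and weakly to its right.  Then $z$ is either to the
right of $u$ in the upper row or to the left of $v$ in the lower row,
and in either position it attacks both.

For a subset $S\subseteq\mu$ and a cell $u$, define the Laurent
monomials
\begin{equation}\label{e:ab}
a_S(u)=\prod_{z\in S,\ z<u}w(z,u),\qquad
b_S(u)=\prod_{z\in S,\ z>u}w(u,z).
\end{equation}
The three parts of the next lemma will give symmetry, {\it (T1)} and
{\it (T2)}, respectively.

\begin{lemma}\label{l:weights}
Let $S\subseteq\mu$.
\begin{itemize}
\item[(i)] The lists $(a_S(u))_{u\in S}$ and $(b_S(u))_{u\in S}$ are
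rearrangements of each other.
\item[(ii)] If $S$ contains an attacking pair, then $a_S(v)=q$ for some
$v\in S$.
\item[(iii)] If $u$ is not in row $1$, then $b_\mu(u)=t\,a_\mu(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u$, $v$, $z$ range over $S$.  By telescoping,
\begin{align*}
a_S(v)-1&=\sum_{u:\,u<v}(w(u,v)-1)\prod_{z:\,u<z<v}w(z,v),\\
b_S(u)-1&=\sum_{v:\,v>u}(w(u,v)-1)\prod_{z:\,u<z<v}w(u,z).
\end{align*}
By \eqref{e:between}, a pair $u<v$ contributes the same term in both
lines.  Hence $\sum_v a_S(v)=\sum_u b_S(u)$.  Distinct Laurent
monomials are linearly independent, so each occurs equally often on the
two sides.

(ii) Choose an attacking pair $u<v$ in $S$ with $v$ as early as
possible.  If another cell $z<v$ of $S$ had $w(z,v)\neq1$, then $u$ and
$z$ would attack each other by \eqref{e:between}, contrary to the
choice of $v$.  So $a_S(v)=w(u,v)=q$.

(iii) Let $u=(i,j)$.  The earlier cells in row $i$ contribute $q^{j-1}$
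to $a_\mu(u)$.  If there is a cell $z$ immediately above $u$, then row
$i+1$ contributes $q^{\arm(z)}w(z,u)=t^{\leg(u)}$.  If there is none,
it contributes $1$, which is again $t^{\leg(u)}$.  For $i>1$, the cell
$u$ attacks $\arm(u)+j-1$ later cells, and the cell below it
contributes $q^{-\arm(u)}t^{\leg(u)+1}$ to $b_\mu(u)$.  Therefore
\begin{equation}\label{e:full}
a_\mu(u)=q^{j-1}t^{\leg(u)},\qquad\text{and}\qquad
b_\mu(u)=q^{j-1}t^{\leg(u)+1}\quad\text{if $i>1$}.
\end{equation}
This proves (iii).
\end{proof}

For example, number the cells of $\mu=(2,2)$ in reading order.  Then
$w(1,2)=w(2,3)=w(3,4)=q$, $w(1,3)=t/q$, $w(2,4)=t$ and $w(1,4)=1$.  The
lists $a_\mu$ and $b_\mu$ are $(1,q,t,qt)$ and $(t,qt,q,1)$.  Part (i)
is a weighted form of the familiar fact that the area sequences of a
Dyck path, read by rows and by columns, agree up to order.

\section{A product formula and symmetry}
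\label{symmetry}

Let $R$ be the $\QQ(q,t)$-vector space with a basis $\theta_S$ indexed
by the subsets $S\subseteq\mu$.  Set $\theta_S\theta_T=0$ if $S$ meets
$T$, and otherwise
\[
\theta_S\theta_T
=\Bigl(\prod_{v\in S,\ u\in T,\ u<v}w(u,v)\Bigr)\theta_{S\cup T}.
\]
However it is bracketed, a product $\theta_{S_1}\cdots\theta_{S_N}$
vanishes unless the $S_i$ are disjoint, in which case
\begin{equation}\label{e:mult}
\theta_{S_1}\cdots\theta_{S_N}
=\Bigl(\prod_{i<j}\ \prod_{v\in S_i,\ u\in S_j,\ u<v}w(u,v)\Bigr)
\theta_{S_1\cup\cdots\cup S_N}.
\end{equation}
So $R$ is an associative algebra with unit $\theta_\emptyset$.  Writing
$\theta_u$ for $\theta_{\{u\}}$, we have, for $u\notin S$,
\begin{equation}\label{e:left-right}
\theta_u\theta_S=a_S(u)\,\theta_{S\cup\{u\}},\qquad
\theta_S\theta_u=b_S(u)\,\theta_{S\cup\{u\}},\qquad
\theta_u\theta_S\theta_u=0.
\end{equation}

The variables $x,y,x_i,y_i$ commute with each other and with $R$.  Let
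$u_1<\cdots<u_n$ be the cells of $\mu$, and define
\[
\Theta(x)=(1+x\theta_{u_1})\cdots(1+x\theta_{u_n})
=\sum_{S\subseteq\mu}x^{|S|}\theta_S.
\]
Since $\theta_u^2=0$, its inverse is
$(1-x\theta_{u_n})\cdots(1-x\theta_{u_1})$.  Let $\tau(f)$ denote the
coefficient of $\theta_\mu$ in $f$.  Taking $S_i=\sigma^{-1}(i)$ in
\eqref{e:mult} and comparing with \eqref{e:stat}, we get
\begin{equation}\label{e:C-tau}
C_\mu(x_1,\ldots,x_N;q,t)=\tau\bigl(\Theta(x_1)\cdots\Theta(x_N)\bigr).
\end{equation}

\begin{lemma}\label{l:product}
We have
\begin{equation}\label{e:product}
\Theta(x)^{-1}\Theta(y)
=\sum_{S\subseteq\mu}\theta_S\prod_{u\in S}\bigl(y-x\,a_S(u)\bigr)
=\Theta(y)\Theta(x)^{-1}.
\end{equation}
In particular, $\Theta(x)$ commutes with $\Theta(y)$.
\end{lemma}

\begin{proof}
Multiply out
\[
\Theta(x)^{-1}\Theta(y)=(1-x\theta_{u_n})\cdots(1-x\theta_{u_1})\,
(1+y\theta_{u_1})\cdots(1+y\theta_{u_n})
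\]
from the middle outward.  When $u$ follows every cell of $S$,
\eqref{e:left-right} gives
\[
(1-x\theta_u)\,\theta_S\,(1+y\theta_u)
=\theta_S+\bigl(y-x\,a_S(u)\bigr)\theta_{S\cup\{u\}},
\]
and the first equality results.  In $\Theta(y)\Theta(x)^{-1}$ the cells
are met in the opposite order.  When $u$ precedes every cell of $S$,
\[
(1+y\theta_u)\,\theta_S\,(1-x\theta_u)
=\theta_S+\bigl(y-x\,b_S(u)\bigr)\theta_{S\cup\{u\}}.
\]
So $\Theta(y)\Theta(x)^{-1}$ is the same sum with $b_S$ in place of
$a_S$.  The two sums are equal by Lemma~\ref{l:weights}(i).
\end{proof}

\begin{prop}\label{p:plethysm}
The series $C_\mu$ is a symmetric function.  For $X=x_1+\cdots+x_N$ and
$Y=y_1+\cdots+y_N$,
\begin{equation}\label{e:plethysm}
C_\mu[X-Y]=\tau\Bigl(\prod_{i=1}^N\Theta(x_i)\Theta(y_i)^{-1}\Bigr),
\end{equation}
where the $2N$ factors may be taken in any order.
\end{prop}

\begin{proof}
Put $h(x)=\sum_{k\geq0}h_kx^k=\exp\sum_{k\geq1}p_kx^k/k$.  The Cauchy
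identity \cite[Ch.~I, (4.1--2)]{Mac95} states that
$\sum_\lambda m_\lambda[Z]\,h_\lambda=\exp\sum_{k\geq1}p_k[Z]\,p_k/k$.
For $Z=X-Y$ it reads
\[
\sum_\lambda m_\lambda[X-Y]\,h_\lambda=\prod_{i=1}^N h(x_i)h(y_i)^{-1}.
\]
The coefficients of $\Theta(x)$ commute by Lemma~\ref{l:product}, and
$\Lambda$ is the polynomial ring in $h_1,h_2,\ldots$.  So there is an
algebra homomorphism $\phi\colon\Lambda\to R$ carrying $h(x)$ to
$\Theta(x)$.  Applying $\tau\phi$ shows that the right side of
\eqref{e:plethysm} is $f[X-Y]$, where
$f=\sum_\lambda\tau(\phi(h_\lambda))\,m_\lambda$.  Setting $Y=0$ and
using \eqref{e:C-tau} for all $N$, we find that $f=C_\mu$.
\end{proof}

\section{Proof of the formula}
\label{proof}

Axiom {\it (N)} asks that $x_1^n$ have coefficient $1$.  This holds for
$C_\mu$ because a constant filling has $\inv=\maj=0$.

Following \cite{HHL05}, we restate the other two axioms in terms of
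monomials.  In degree $n$, the substitution $X\mapsto-X$ acts as
$(-1)^n\omega$, so it sends $s_\lambda$ to $\pm s_{\lambda'}$.
Conjugation reverses dominance, and $\{s_\rho:\rho\leq\nu\}$ has the
same span as $\{m_\rho:\rho\leq\nu\}$.  Thus {\it (T1)} and {\it (T2)}
for $C_\mu$ are equivalent to the following statements about partitions
$\rho$ of $n$:
\[
\begin{aligned}
\text{{\it (A1)}}\qquad&
\text{if $x^\rho$ occurs in $C_\mu[X(q-1)]$, then $\rho\leq\mu'$};\\
\text{{\it (A2)}}\qquad&
\text{if $x^\rho$ occurs in $C_\mu[X(t-1)]$, then $\rho\leq\mu$}.
\end{aligned}
\]
It is enough to check them for $X=x_1+\cdots+x_n$.

\subsection{Verification of {\it (A1)}}

By \eqref{e:plethysm} and \eqref{e:product}, we have
$C_\mu[X(q-1)]=\tau\bigl(K(x_1)\cdots K(x_n)\bigr)$, where
\[
K(x)=\Theta(x)^{-1}\Theta(qx)
=\sum_{S\subseteq\mu}x^{|S|}\theta_S\prod_{u\in S}\bigl(q-a_S(u)\bigr).
\]
By Lemma~\ref{l:weights}(ii), the term indexed by $S$ vanishes if $S$
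has two cells in one row.  So if $x^\rho$ occurs, there are disjoint
sets $S_1,\ldots,S_n$ with $|S_i|=\rho_i$, each meeting every row at
most once.  Counting $S_1\cup\cdots\cup S_k$ row by row gives
\[
\rho_1+\cdots+\rho_k\leq\sum_i\min(\mu_i,k)=\mu'_1+\cdots+\mu'_k
\]
for every $k$, which is {\it (A1)}.

\subsection{Verification of {\it (A2)}}

Put $c_u=t\,a_\mu(u)/b_\mu(u)$.  By Lemma~\ref{l:weights}(iii),
$c_u=1$ outside row $1$.  For all $f\in R$ we have
\[
\tau(t\,\theta_uf)=\tau(f\,c_u\theta_u).
\]
Indeed, for $f=\theta_S$ both sides vanish unless
$S=\mu\setminus\{u\}$, and then both are $t\,a_\mu(u)$ by
\eqref{e:left-right}.  Inside $\tau$, we may therefore remove a factor
$1+tx\theta_u$ from the front of a product and put $1+c_ux\theta_u$ at
the back.  Doing this $n$ times gives
\[
\tau\bigl(\Theta(tx)f\bigr)=\tau\bigl(f\,\Theta^*(x)\bigr),\qquad
\Theta^*(x)=(1+c_{u_1}x\theta_{u_1})\cdots(1+c_{u_n}x\theta_{u_n}).
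\]
Hence, by \eqref{e:plethysm},
\[
C_\mu[X(t-1)]
=\tau\bigl(\Theta(tx_1)\cdots\Theta(tx_n)\,
\Theta(x_n)^{-1}\cdots\Theta(x_1)^{-1}\bigr)=\tau(G_n),
\]
where
\[
G_k=\Theta(x_k)^{-1}\cdots\Theta(x_1)^{-1}\,
\Theta^*(x_1)\cdots\Theta^*(x_k).
\]

We claim that $G_k$ involves only cells in rows $1,\ldots,k$.  This is
true of $G_0=1$.  For $k\geq1$, write $\Theta(x_k)=UL$ and
$\Theta^*(x_k)=UL^*$, where $U$ collects the factors from rows above
$k$.  These factors are the same in both products, since $c_u=1$ there.
Cells two or more rows apart have weight $1$, so by induction $U$
commutes with $G_{k-1}$.  Thus
\[
G_k=L^{-1}U^{-1}G_{k-1}UL^*=L^{-1}G_{k-1}L^*,
\]
which proves the claim.

The coefficient of $\theta_S$ in $G_k$ is homogeneous of degree $|S|$
in $x_1,\ldots,x_k$.  By the claim, $G_k$ has total degree at most
$\mu_1+\cdots+\mu_k$ in these variables.  So does $G_n$, because its
other factors do not contain them.  If $x^\rho$ occurs in $\tau(G_n)$,
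it follows that $\rho_1+\cdots+\rho_k\leq\mu_1+\cdots+\mu_k$ for every
$k$.  This is {\it (A2)}, and Theorem~\ref{t:main} is proved.\qed

\begin{remark}
Apply $\tau$ to \eqref{e:product}, and use \eqref{e:plethysm} and
\eqref{e:full}.  The result is Macdonald's specialization
$\tilde H_\mu[y-x]=\prod_{(i,j)\in\mu}(y-x\,q^{j-1}t^{i-1})$; compare
\cite[\S 6]{HHL05}.
\end{remark}

\section{Permuted columns}
\label{columns}

The proof also gives the more general formula of
\cite[Thm.~5.1.1]{HHL08}, which we state with the conventions of
\cite{CO26}.  Let $\alpha$ be a rearrangement of the parts of $\mu'$,
and let $D=\{(i,j):1\leq i\leq\alpha_j\}$.  Define the reading order,
attacking pairs, descents and legs in $D$ as in \S\ref{formula}.  For
$u=(i,j)$ with $i>1$, put
\[
\arm(u)=|\{k>j:i\leq\alpha_k\leq\alpha_j\}|
+|\{k<j:i-1\leq\alpha_k<\alpha_j\}|.
\]
Let $C_D$ be the sum in Definition~\ref{d:C}, taken over fillings of
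$D$.

\begin{prop}[\cite{HHL08}]
We have $\tilde H_\mu(x;q,t)=C_D(x;q,t)$.
\end{prop}

\begin{proof}
Row $i$ of $D$ has $\mu_i$ cells, and the proof of \eqref{e:between}
is unchanged.  Only Lemma~\ref{l:weights}(iii) needs to be checked
again.  Let $u=(i,j)$ with $i>1$, and put
\[
r_j=|\{k>j:\alpha_k>\alpha_j\}|+|\{k<j:\alpha_k\geq\alpha_j\}|.
\]
Then $u$ attacks $\arm(u)+r_j$ later cells, so
$b_D(u)=q^{r_j}t^{\leg(u)+1}$.  If $u$ is the top of its column, it
attacks exactly $r_j$ earlier cells, so $a_D(u)=q^{r_j}$.  Otherwise,
let $z$ be the cell immediately above $u$.  The earlier cells attacking
$u$ are the later cells attacking $z$, so $a_D(u)=b_D(z)$.  In both
cases $a_D(u)=q^{r_j}t^{\leg(u)}$, as required.
\end{proof}

\section{Appendix: uniqueness}
\label{appendix}

The definition of $\tilde H_\mu$ presupposes the following known fact
(see \cite{Hai99}).  We prove it so that nothing from the theory of
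Macdonald polynomials is assumed.

\begin{lemma}\label{l:unique}
Suppose that $f$ satisfies {\it (T1)} and {\it (T2)}, and that $s_\mu$
has coefficient zero in $f[X(1-q)]$.  Then $f=0$.
\end{lemma}

\begin{proof}
By {\it (T1)}, $g=f[X(1-q)]$ lies in the span of the $s_\lambda$ with
$\lambda>\mu$.  Let $M$ be the matrix, in the Schur basis of degree
$n$, of the algebra map $p_k\mapsto p_k\,(1-t^{-k})/(1-q^k)$.  By
{\it (T2)}, $Mg=t^{-n}f[X(t-1)]$ lies in the span of the $s_\lambda$
with $\lambda\leq\mu$.  So the principal submatrix of $M$ indexed by
$\{\lambda:\lambda>\mu\}$ annihilates $g$.  This submatrix is
invertible, since its entries lie in $\QQ(q)[t^{-1}]$ and it becomes
the identity at $t=q^{-1}$.  Hence $g=0$, and $f=0$.
\end{proof}

The solutions of {\it (T1)} and {\it (T2)} thus form a space of
dimension at most one, and at most one of them satisfies {\it (N)}.
The lemma also shows that the functions $C_\mu[X(1-q)]$ are triangular
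in the Schur basis with nonzero diagonal entries, so the $C_\mu$ form a
basis of $\Lambda$.

\begin{thebibliography}{99}

\bibitem{BF17}
J.~Blasiak and S.~Fomin, \emph{Noncommutative Schur functions,
switchboards, and Schur positivity}, Selecta Math. (N.S.) \textbf{23}
(2017), 727--766.

\bibitem{CGM20}
E.~Carlsson, E.~Gorsky, and A.~Mellit, \emph{The $\mathbb A_{q,t}$
algebra and parabolic flag Hilbert schemes}, Math. Ann. \textbf{376}
(2020), 1303--1336.

\bibitem{CM18}
E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture},
J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem{CO26}
Y.~Cho and J.~Oh, \emph{Haglund--Haiman--Loehr formula via
Carlsson--Mellit algebra}, arXiv:2609.03840.

\bibitem{FG98}
S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions and their
applications}, Discrete Math. \textbf{193} (1998), 179--200.

\bibitem{FS94}
S.~Fomin and R.~P. Stanley, \emph{Schubert polynomials and the
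nilCoxeter algebra}, Adv. Math. \textbf{103} (1994), 196--207.

\bibitem{Hag04}
J.~Haglund, \emph{A combinatorial model for the Macdonald polynomials},
Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 16127--16131.

\bibitem{HHL05}
J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for
Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005),
735--761.

\bibitem{HHL08}
J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for
nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130}
(2008), 359--383.

\bibitem{Hai99}
M.~Haiman, \emph{Macdonald polynomials and geometry}, New perspectives
in algebraic combinatorics, MSRI Publ., vol.~38, Cambridge Univ. Press,
1999, pp.~207--254.

\bibitem{JJL26}
Z.~Jiang, N.~Jing, and N.~Liu, \emph{Positive tableau formulas for the
Schur coefficients of modified Macdonald and vertical-strip LLT
polynomials}, arXiv:2612.32112.

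\bibitem{KLO22}
D.~Kim, S.~J. Lee, and J.~Oh, \emph{Toward Butler's conjecture},
arXiv:2212.09419.

\bibitem{Lam08}
T.~Lam, \emph{Ribbon Schur operators}, European J. Combin. \textbf{29}
(2008), 343--359.

\bibitem{LLT97}
A.~Lascoux, B.~Leclerc, and J.-Y. Thibon, \emph{Ribbon tableaux,
Hall--Littlewood functions, quantum affine algebras, and unipotent
varieties}, J. Math. Phys. \textbf{38} (1997), 1041--1068.

\bibitem{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
second ed., Oxford Univ. Press, 1995.

\bibitem{NT21}
J.-C. Novelli and J.-Y. Thibon, \emph{Noncommutative unicellular LLT
polynomials}, arXiv:1907.00077.

\bibitem{typeC}
\emph{$hh$-positivity for regular semisimple Hessenberg varieties of
type $C$}, preprint, arXiv:2612.50176.

\end{thebibliography}

\end{document}
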